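\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
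\newcommand{\cX}{\mathcal{X}}

\title[The largest gap in the random sieve model]
{An asymptotic formula for the largest gap\\ in the random sieve model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest gap up to $x$ in the Banks--Ford--Tao model of the
primes is almost surely $(1+O(1/\log\log\log x))\,g(\xi\log^2x)$, where
$\xi=2e^{-\gamma}$ and $g$ is their extremal function for the interval sieve.
The gap was previously known to lie between the numbers
$g((\xi\pm\eps)\log^2x)$, which are not known to be close to each other.
The proof combines a sharper analysis of the random sieve with a lower bound
for the interval sieve that exceeds Iwaniec's by an unbounded factor.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the asymptotic size of the largest gap in the random
set $\cR$ that Banks, Ford and Tao \cite{BFT} proposed as a model of the
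primes, following the earlier models of Cram\'er \cite{Cr} and Granville
\cite{G95}. The quantity to be studied is
\[
G_\cR(x):=\sup\{b-a:[a,b]\subset[1,x],\ [a,b]\cap\cR=\varnothing\}.
\]
We write $\log_j$ for the $j$-fold iterated logarithm, and put
$\xi:=2e^{-\gamma}=1.1229\ldots$.

\subsection{The random sieve model}
Given a residue class $a_p\bmod p$ for each prime $p$, let
\[
\cS_w:=\mathbb{Z}\setminus\bigcup_{p\le w}(a_p\bmod p),\qquad
\Theta_w:=\prod_{p\le w}\Big(1-\frac1p\Big).
\]
For $t\ge e^2$, let $z(t)$ be the largest prime with
$\Theta_{z(t)}^{-1}\le\log t$. Then $\Theta_{z(t)}^{-1}=\log t+O(1)$, and
$z(t)\ge t^{1/2}$ for large $t$. The model is
\[
\cR:=\{n\ge e^2:n\in\cS_{z(n)}\},
\]
with the classes $a_p$ chosen uniformly and independently. Its large gaps are
governed by the deterministic functions
\[
W_y:=\min_{(a_p)}\big|[0,y]\cap\cS_{(y/\log y)^{1/2}}\big|,\qquad
g(u):=\sup\{y:W_y\log y\le u\}.
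\]
Iwaniec's linear sieve \cite{I71} and the choice $a_p=0$ give, respectively,
the two bounds
\be\label{Wold}
(4+o(1))\frac{y\log_2y}{\log^2y}\le W_y\le
\frac y{\log y}+O\Big(\frac{y\log_2y}{\log^2y}\Big);
\ee
see \cite[Section 1.4]{BFT}. The main result of \cite{BFT}, Theorem 1.1 there,
says that for each $\eps>0$, almost surely
\be\label{old}
g((\xi-\eps)\log^2x)\le G_\cR(x)\le g((\xi+\eps)\log^2x)
\ee
for all large $x$. By \eqref{Wold}, this implies
\be\label{oldrange}
(\xi-o(1))\log^2x\le G_\cR(x)\le(\xi+o(1))\frac{\log^2x\,\log_2x}{2\log_3x}.
\ee

\subsection{Large gaps from the model}
The estimate \eqref{old} is not an asymptotic formula, because the ratio of its
two ends is not known to approach $1$ as $\eps\to0$. The second open problem of
\cite{BFT} asks for a regularity property of $g$ that would remove this defect,
and Conjecture 1.2 there predicts that the largest prime gap up to $x$ is
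asymptotic to $g(\xi\log^2x)$. We prove that the model obeys this prediction.

\begin{theorem}[Asymptotic formula for the largest gap]\label{thm:main}
Almost surely, for all large $x$,
\[
G_\cR(x)=\Big(1+O\Big(\frac1{\log_3x}\Big)\Big)\,g(\xi\log^2x),
\]
with an absolute implied constant.
\end{theorem}

The probabilistic part of the proof is the following statement, whose error
term is smaller.

\begin{theorem}[Equation for the largest gap]\label{thm:eq}
Almost surely, for all large $x$, the number $y=G_\cR(x)$ satisfies
\be\label{gapeq}
W_y\log y=\xi\log^2x+O\Big(\frac{y\log_2y}{\log y}\Big),
\ee
with an absolute implied constant.
\end{theorem}

\subsection{The interval sieve}
To solve \eqref{gapeq} for $y$, we need to know that $W_y$ never grows too
slowly. This comes from a deterministic estimate.

\begin{theorem}[Lower bound for the interval sieve]\label{thm:sieve}
For every large integer $y$ and every choice of the classes $a_p$, any $y$
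consecutive integers include $\gg y(\log_2y)^2/\log^2y$ elements of
$\cS_{\sqrt y}$. In particular, $W_y\gg y(\log_2y)^2/\log^2y$.
\end{theorem}

Inserting this and the upper bound in \eqref{Wold} into \eqref{gapeq}, we
sharpen both sides of \eqref{oldrange}.

\begin{corollary}[Explicit bounds]
Almost surely, for all large $x$,
\[
\Big(\xi-O\Big(\frac{\log_3x}{\log_2x}\Big)\Big)\log^2x\le G_\cR(x)\ll
\frac{\log^2x\,\log_2x}{(\log_3x)^2}.
\]
\end{corollary}

Theorem~\ref{thm:sieve}, and with it the error term in
Theorem~\ref{thm:main}, uses the recent theorem of OpenAI \cite{O2} that
Landau--Siegel zeros do not exist (see also \cite{Ba,G26}).
Theorem~\ref{thm:eq} and the relation $G_\cR(x)\sim g(\xi\log^2x)$ do not
depend on that theorem.

\subsection{Open problems}
The following questions are not settled here.
\begin{enumerate}
\item Show that $G_\cR(x)\sim\xi\log^2x$, or at least that
$G_\cR(x)\asymp\log^2x$. These would follow from $W_y\sim y/\log y$ and
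$W_y\gg y/\log y$, respectively.
\item Show that $g(a)\sim g(b)$ whenever $a\sim b$. Our proof of
Theorem~\ref{thm:main} bypasses this problem, and uses only the weaker
regularity in Lemma~\ref{lem:growth}.
\end{enumerate}

\subsection{Plan of the paper}
Sections \ref{sec:back} and \ref{sec:prelim} contain remarks and quoted
results. In Section~\ref{sec:sieve} we reduce Theorem~\ref{thm:sieve} to a
remainder estimate, which is proved in Section~\ref{sec:rem} from the
exponential sum bounds of Section~\ref{sec:exp}. Section~\ref{sec:random}
treats random sieving. Theorems \ref{thm:eq} and \ref{thm:main} are proved in
Section~\ref{sec:gap}.

\section{Background and further remarks}\label{sec:back}

\subsection{Connection to Jacobsthal's function}
The error term in \eqref{gapeq} has the same order as the lower bound for
$W_y\log y$ in \eqref{Wold}. Our argument therefore needs that lower bound to
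be improved by an unbounded factor.

The closest earlier result is in OpenAI's paper on Jacobsthal's function
\cite[Theorem 1.2]{O1}. It gives $\gg y\log_2y/\log^2y$ survivors after sieving
up to a point $\asymp\sqrt y\log y$. That sieving range is longer than the one
in Theorem~\ref{thm:sieve}, but the number of survivors has the same order as
in \eqref{Wold}. Some input about primes in progressions is to be expected in
such results, since exceptional zeros would make the linear sieve sharp for
intervals \cite{BFT,G20}.

\subsection{Sources of the method}
We take from \cite{O1} the idea that a large sieve remainder forces many
classes $a_p$ to \emph{align} with a single rational number, and that aligned
classes can be handled by counting primes. The inverse estimate of \cite{O1}
uses polynomial interpolation, in the tradition of \cite{Ga,HV,Wa}. Ours,
Lemma~\ref{lem:inverse}, uses a $3\times3$ determinant and a random sample.
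Recovering a function from its bias by sampling is a device of Bogdanov and
Viola \cite{BV}, used also by Green and Tao \cite{GT}.

A typical modulus near the level of Rosser's sieve has $\gg\log_2y$ prime
factors of moderate size, and each of them saves a small power of $\log y$.
This is the origin of the factor $(\log_2y)^2$.

Sections \ref{sec:random} and \ref{sec:gap} follow the outline of
\cite[Sections 5--7]{BFT}: an upper bound sieve, a martingale, and a second
moment.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $y$ is large and $L:=\log y$. Implied constants are absolute unless
a dependence is shown, and $o(1)$ refers to $y\to\infty$. We write
$\e(t):=e^{2\pi it}$ and $\Theta_{w,v}:=\Theta_v/\Theta_w$. A bar denotes a
modular inverse. Fractions $a/b$ are in lowest terms, with $b\ge1$.

\subsection{Various inequalities}
The first lemma follows from the upper bound sieve \cite[Chapter 3]{MV} and
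Mertens' theorem.

\begin{lemma}[Upper bound sieve]\label{lem:upper}
Let $I$ be an interval of length at most $y$, and let
$y^{1/6}\le w\le w'\le y^{2/3}$. For any choice of the classes and any prime
$p\in(w,w']$, the class $a_p\bmod p$ contains $O(y/(pL))$ elements of
$I\cap\cS_w$. Hence
\[
0\le|I\cap\cS_w|-|I\cap\cS_{w'}|\ll\frac y{L^2}\Big(1+\log\frac{w'}w\Big).
\]
\end{lemma}

\begin{lemma}[Lower bound linear sieve, {\cite[Chapters 11--12]{FI}}]\label{lem:linear}
Let $w$ be large and let $\cN$ be a set of odd primes below $w$. Suppose that a
finite set of integers carries nonnegative weights, and that the multiples of
$f$ have total weight $A/\phi(f)+\rho_f$ for each squarefree $f$ composed of
primes in $\cN$, where $A>0$. Then the integers divisible by no prime in $\cN$
have total weight at least
\[
cA\prod_{p\in\cN}\Big(1-\frac1p\Big)-\sum_{f\le w^{2.1}}|\rho_f|,
\]
where $c>0$ is absolute.
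\end{lemma}

Let $\cD(D,w)$ be the support of Rosser's lower bound sieve. It consists of the
products $d=p_1\cdots p_r$ of primes $w>p_1>\dots>p_r$, with $r\ge0$, such that
\[
p_1\cdots p_{j-1}p_j^3<D\qquad\text{for all even }j\le r.
\]
Put $V(D,w):=\sum_{d\in\cD(D,w)}\mu(d)/d$.

\begin{lemma}[Iwaniec \cite{I71}; see also \cite{I78}]\label{lem:Iw}
If $4\le w^2\le D<w^4$ and $s=\log D/\log w$, then
\[
|\cD(D,w)|\ll\frac D{\log^2D},\qquad
V(D,w)=\prod_{p<w}\Big(1-\frac1p\Big)
\Big(\frac{2e^\gamma\log(s-1)}s+O\Big(\frac1{\log D}\Big)\Big).
\]
\end{lemma}

\begin{lemma}[Bombieri--Vinogradov]\label{lem:BV}
Let
\[
\Delta(t):=\sum_{q\le t^{9/20}}\max_{(a,q)=1}
\Big|\sum_{\substack{p\le t\\p\equiv a\bmod q}}\log p-\frac t{\phi(q)}\Big|.
\]
Then \textup{(i)} $\Delta(t)\ll_At(\log t)^{-A}$ for every $A$, and
\textup{(ii)} $\Delta(t)\ll te^{-c\sqrt{\log t}}$ for some $c>0$.
\end{lemma}

\begin{proof}
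Part (i) is proved in \cite[\S28]{Da}. By \cite{O2}, there is a constant
$c_1>0$ such that $(1-\beta)\log q\ge c_1$ for every real zero $\beta\in(0,1)$
of a primitive real Dirichlet $L$-function of conductor $q\ge3$. Hence
\cite[\S20]{Da} gives $\psi(t,\chi)\ll te^{-c_2\sqrt{\log t}}$ for every
primitive $\chi$ of conductor $1<q\le e^{\sqrt{\log t}}$, with $0<c_2<1$. In
\cite[\S28]{Da}, use this bound for conductors up to
$Q_1=e^{c_2\sqrt{\log t}/2}$. It is shown there that the larger conductors
contribute $\ll(t/Q_1+t^{19/20})(\log t)^{O(1)}$. This gives (ii).
\end{proof}

\begin{lemma}[Freedman's inequality \cite{Fr}]\label{lem:Fr}
If a martingale $X_0,\dots,X_n$ has differences bounded by $B$, and their
conditional variances always sum to at most $\sigma^2$, then
\[
\PR(|X_n-X_0|\ge t)\le2\exp\{-t^2/(2\sigma^2+2Bt)\}\qquad(t>0).
\]
\end{lemma}

We also use two standard facts. The inequalities of Koksma and
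Erd\H os--Tur\'an \cite[Chapter 2]{KN} give, for real $\theta_i$ and $J\ge1$,
\be\label{ET}
\sum_{i\le n}\big(\{\theta_i\}-\tfrac12\big)\ll
\frac nJ+\sum_{h\le J}\frac1h\Big|\sum_{i\le n}\e(h\theta_i)\Big|.
\ee
The Schwartz--Zippel lemma says that a nonzero polynomial of degree $k$ over a
field vanishes with probability at most $k\pi$, if its arguments are
independent and none takes any one value with probability above $\pi$.

\section{A lower bound for the interval sieve}\label{sec:sieve}

In Sections \ref{sec:sieve}--\ref{sec:rem}, $y$ is a large integer, $N$ is an
arbitrary integer, and
\[
S:=\big|\{1\le n\le y:p\nmid N+n\text{ for all }p<\sqrt y\}\big|.
\]
We fix a parameter $H$ such that
\be\label{H}
L^3\le H\le\exp\{10^{-5}(\log L)^2\},\qquad
\Delta(t)\le tH^{-200}\quad(y^{9/10}\le t\le y^2),
\ee
and we shall prove that
\be\label{goal}
S\gg\frac{y\log H}{L^2}.
\ee
By Lemma~\ref{lem:BV}(ii), we may take $H=\exp\{10^{-5}(\log L)^2\}$.
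Theorem~\ref{thm:sieve} then follows from the Chinese remainder theorem (if
$\sqrt y$ is prime, it removes at most $\sqrt y$ further integers). The
classical Lemma~\ref{lem:BV}(i) allows $H=L^A$ for every fixed $A\ge3$.

The \emph{height} of a fraction $a/b$ is $\max(b,|a|/y)$. A prime is
\emph{aligned} with $a/b$ if it divides $bN-a$, and a pair of primes is aligned
with $a/b$ if both members are. Put
\[
Z:=\exp(L^{1/3}),\qquad
\cP_1:=\{p:y^{1/5}\le p<y^{1/2}\},\qquad
\cP_2:=\{p:y^{0.161}\le p<y^{1/6}\}.
\]
For $\cG\subset\cP_1\times\cP_2$, let $\cD_\cG$ be the set of
$d\in\cD(Hy,\sqrt y)$ whose two largest prime factors form a pair
$(p_1,p_2)\in\cG$. Write
\[
r_d:=|\{1\le n\le y:d\mid N+n\}|-\frac yd
=\Big\{\frac Nd\Big\}-\Big\{\frac{N+y}d\Big\}.
\]

\begin{proposition}[Aligned classes]\label{prop:aligned}
There is an absolute constant $\eps_0\in(0,1/4)$ with the following property.
If $a/b$ has height at most $H^{60}$, and the primes of $\cP_1$ not aligned
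with $a/b$ have reciprocal sum at most $\eps_0$, then $S\gg y/L$.
\end{proposition}

\begin{proposition}[Remainder beyond level $y$]\label{prop:rem}
There is a set $\cL$ of at most $Z^4$ fractions, each of height at most $Z^4$,
with the following property. Let $\cG\subset\cP_1\times\cP_2$. Suppose that at
most one fraction in $\cL$ has a pair of $\cG$ aligned with it, and that this
fraction, if it exists, has height greater than $H^{60}$. Then
\[
\sum_{d\in\cD_\cG}\mu(d)r_d\ll\frac yH.
\]
\end{proposition}

We first deduce \eqref{goal} from the two propositions.

\begin{proof}[Proof of \eqref{goal}]
A prime aligned with two distinct fractions $a/b,a'/b'\in\cL$ divides the
nonzero integer $ab'-a'b$, which has size at most $2Z^8y$. So
$\cP_1\cup\cP_2$ contains $O(Z^8)$ such primes, and their reciprocal sum is
$o(1)$.

Call a fraction in $\cL$ \emph{dominant} if the primes of $\cP_1$ not aligned
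with it have reciprocal sum at most $\eps_0$. Since
$\sum_{p\in\cP_1}1/p>0.9$, at most one fraction is dominant. By
Proposition~\ref{prop:aligned}, we may assume that its height exceeds $H^{60}$.

Let $\cG$ be the set of pairs in $\cP_1\times\cP_2$ aligned with no
non-dominant fraction of $\cL$. Proposition~\ref{prop:rem} applies to $\cG$. If
$p_2\in\cP_2$ is aligned with at most one fraction of $\cL$, then the primes
$p_1$ with $(p_1,p_2)\in\cG$ have reciprocal sum at least $\eps_0$. Therefore
\be\label{mass}
\sum_{(p_1,p_2)\in\cG}\frac1{p_1p_2}\gg1.
\ee

The set $\cD^*:=\cD(y,\sqrt y)\cup\cD_\cG$ is closed under deleting the least
prime factor. Moreover, if $d\in\cD^*$ and $\mu(d)=1$, then $dp\in\cD^*$ for
every prime $p<\sqrt y$ smaller than all prime factors of $d$. Suppose that an
integer $n$ has least prime factor $p<\sqrt y$. Pairing $d$ with $dp$ shows
that $\sum_{d\mid n,\,d\in\cD^*}\mu(d)\le0$. Hence
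\[
S\ge\sum_{d\in\cD^*}\mu(d)\Big(\frac yd+r_d\Big)
=y\sum_{d\in\cD^*}\frac{\mu(d)}d+O\Big(\frac y{L^2}\Big),
\]
by Proposition~\ref{prop:rem} and the bound $|\cD(y,\sqrt y)|\ll y/L^2$.

Every pair in $\cG$ satisfies $p_1p_2^3<y$ and $p_1p_2^5\ge y^{1.005}>Hy$. The
first inequality gives
\[
\sum_{d\in\cD^*}\frac{\mu(d)}d=V(y,\sqrt y)+\sum_{(p_1,p_2)\in\cG}
\frac{V(Hy/(p_1p_2),p_2)-V(y/(p_1p_2),p_2)}{p_1p_2},
\]
and the two together show that Lemma~\ref{lem:Iw} applies to every term. It
gives $V(y,\sqrt y)\ll L^{-2}$. The function $\log(s-1)/s$ has derivative
greater than $1/100$ on $[2,4]$, and in each numerator the two values of $s$
differ by $\log H/\log p_2$. Thus each numerator is $\gg L^{-2}\log H$. Now
\eqref{mass} yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aligned}]
Replacing $(N,a)$ by $(-N-y-1,\,-a-b(y+1))$ preserves $S$ and the set of
aligned primes. So we may assume that $-b(y+1)/2\le a\le3H^{60}y$. Put
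$D:=bN-a$, so that
\be\label{bD}
b(N+n)=D+(bn+a).
\ee
For $3y/4<n\le y$, the number $bn+a$ runs over the class $a\bmod b$ in an
interval of length $by/4$ contained in $[y/5,4H^{60}y]$.

Let $\cN$ be the set of primes $p<y^{1/5}$ not dividing $bD$. Fix an integer
$s\le y^{1/20}$ composed of primes in $\cN$, with $s$ even if $2\in\cN$.
Consider the $n\in(3y/4,y]$ such that $(N+n,b)=1$ and $bn+a=sP$ with $P$ prime,
and give $N+n$ the weight $\log P$. These conditions confine $P$ to $\phi(b)$
reduced classes modulo $b^2$, and $P\ge y^{0.95}/5$.

Let $f$ be a squarefree product of primes in $\cN$ not dividing $s$. By
\eqref{bD}, the condition $f\mid N+n$ puts $P$ in one reduced class modulo $f$.
The multiples of $f$ therefore have weight
\[
\frac{\phi(b)}{\phi(b^2f)}\cdot\frac{by}{4s}+\rho_f=\frac y{4s\phi(f)}+\rho_f,
\qquad
\sum_{f\le y^{0.42}}|\rho_f|\ll\frac{bH^{60}y}{sH^{200}}\le\frac y{sH^{80}}.
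\]
Here we used \eqref{H} and $b^2y^{0.42}\le(y^{0.95}/5)^{9/20}$. By
Lemma~\ref{lem:linear}, the number of these $n$ for which $N+n$ is divisible by
no $p\in\cN$ with $p\nmid s$ is
\be\label{ones}
\gg\frac y{sL}\prod_{p\in\cN}\Big(1-\frac1p\Big).
\ee
For such $n$, \eqref{bD} shows that $N+n$ is also coprime to $s$, and is
divisible by no prime $p<\sqrt y$ with $p\mid D$. So $N+n$ has no prime factor
below $y^{1/5}$ and no aligned prime factor below $\sqrt y$.

Distinct $s$ give distinct $n$. Put $v:=y^{1/20}/2$. Splitting each integer up
to $v$ into its part composed of primes in $\cN$ and the rest, we find that
\[
\prod_{p\in\cN}\Big(1-\frac1p\Big)
\sum_{\substack{s\le v\\p\mid s\Rightarrow p\in\cN}}\frac1s
\ge(\log v)\prod_{p<y^{1/5}}\Big(1-\frac1p\Big)\gg1.
\]
Sum \eqref{ones} over these $s$, or over their doubles if $2\in\cN$. This
produces $\gg y/L$ integers $n$. By Lemma~\ref{lem:upper}, the primes of
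$\cP_1$ that are not aligned remove $O(\eps_0y/L)$ of them. It remains to take
$\eps_0$ small.
\end{proof}

\section{Exponential sums with an arbitrary numerator}\label{sec:exp}

Put
\begin{gather*}
k:=\lfloor\tfrac1{10}\log L\rfloor,\qquad K:=\lfloor L^{1/10}\rfloor,\qquad
\delta:=H^{-3},\qquad\eta:=H^{-4},\\
Q_-:=\exp(L^{1/20}),\qquad Q_+:=\exp(L^{1/5}).
\end{gather*}
By \eqref{H},
\be\label{sizes}
4/\delta\le K^{k/50},\qquad K^k=Q_-^{o(1)},\qquad Q_+^{kK}=Z^{o(1)}.
\ee
A \emph{cell} is the set of primes in an interval
$(t,(1+\eta)t]\subset(Q_-,Q_+]$, where $t=Q_-(1+\eta)^i$ for an integer $i$.
There are at most $L/\eta$ cells. By the prime number theorem with its
classical error term, each contains at least $\eta t/L$ primes.

A \emph{frame} is a tuple $\bQ=(\cM,\cQ_1,\dots,\cQ_k)$ of distinct cells in
increasing order. For a frame we write
\[
M:=\max\cM,\qquad U:=\frac{Hy}{M\max\cQ_1\cdots\max\cQ_k},
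\]
so that $y/Z\le U\le y$ and $|\cM|=M^{1-o(1)}$. Given an integer $X$, we call a
positive integer $u\le U$ \emph{biased} for $(X,\bQ)$ if
\[
\Big|\E\,\e\Big(\frac X{umq_1\cdots q_k}\Big)\Big|\ge\delta,
\]
where $m\in\cM$ and $q_i\in\cQ_i$ are uniform and independent.

\begin{lemma}[Inverse theorem]\label{lem:inverse}
Let $X$ be any integer, and write $X=uT_u+c_u$ with $0\le c_u<u$. If $\cU$ is a
set of at least $Z$ integers biased for $(X,\bQ)$, then some line contains at
least $|\cU|/Z$ of the points $(u,c_u)$ with $u\in\cU$.
\end{lemma}

\begin{proof}
\emph{Step 1: sampling.} Let $\Gamma=(q_{i,j})_{i\le k,\,j\le K}$ be an array of
primes, with $q_{i,j}$ uniform in $\cQ_i$, all independent of each other and of
$m$. For $\jj\in\{1,\dots,K\}^k$ put $q_\jj:=q_{1,j_1}\cdots q_{k,j_k}$, and
let
\[
\Psi(u,m,\Gamma):=K^{-k}\sum_\jj\e\Big(\frac{T_u}{mq_\jj}\Big).
\]
Replacing $X/u$ by $T_u$ changes each phase by at most $1/Q_-$. So
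$|\E_{m,\Gamma}\Psi|\ge\delta/2$ for each $u\in\cU$. As $|\Psi|\le1$, we have
$|\Psi|\ge\delta/4$ with probability at least $\delta/4$.

Let $\ell:=\lceil2\log M/(k\log K)\rceil$. Then $\ell\le L\le K^{k/2}<m$ and
$M^2\le K^{k\ell}\le M^2K^k$. Let $J(m,\Gamma)$ be the proportion of tuples
$(\jj_1,\dots,\jj_{2\ell})$ for which
\[
\sum_{r\le\ell}\overline{q_{\jj_r}}-\sum_{r>\ell}\overline{q_{\jj_r}}
\equiv0\pmod m.
\]
The tuples whose second half is a permutation of the first form a proportion at
most $\ell!K^{-k\ell}\le1/M$. For any other tuple, the left side is a nonzero
polynomial of degree $k$ over $\mathbb{F}_m$ in the variables
$\overline{q_{i,j}}$. The cell $\cQ_i$ starts at a point $t\ge m$, so each
variable takes any one value with probability at most
$(\eta t/m+1)L/(\eta t)\le M^{-1+o(1)}$. The Schwartz--Zippel lemma gives
$\E J\le M^{-1+o(1)}$. By Markov's inequality,
$\PR(J>M^{-9/10})\le\delta/8$.

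Call $(u,m)$ \emph{good} if $|\Psi(u,m,\Gamma)|\ge\delta/4$ and
$J(m,\Gamma)\le M^{-9/10}$. By averaging, we may fix $\Gamma$ so that a
proportion at least $\delta/8$ of the pairs in $\cU\times\cM$ are good.

\emph{Step 2: few values of $T_u$ modulo $m$.} Let
$R:=\prod_{i,j}q_{i,j}=Z^{o(1)}$, and partition $\cU$ according to
$T_u\bmod R$. The parts with fewer than $\delta|\cU|/(16R)$ elements cover a
proportion at most $\delta/16$ of $\cU$. Hence there is a part $\cU'$ with
$|\cU'|\ge\delta|\cU|/(16R)$ such that a proportion at least $\delta/16$ of the
pairs in $\cU'\times\cM$ are good.

For $q=q_\jj$ we have $\e(T_u/(mq))=\e(T_u\bar m/q)\,\e(T_u\bar q/m)$, and the
first factor is the same for all $u\in\cU'$. So $\Psi(u,m,\Gamma)=F_m(T_u)$ on
$\cU'$, where
\[
F_m(t):=K^{-k}\sum_\jj\gamma_{\jj,m}\,\e(t\,\overline{q_\jj}/m),\qquad
|\gamma_{\jj,m}|=1.
\]
By orthogonality, $\sum_{t\bmod m}|F_m(t)|^{2\ell}\le mJ(m,\Gamma)$. Thus, for
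each $m$, the $u\in\cU'$ with $(u,m)$ good give at most
\[
M^{1/10}(4/\delta)^{2\ell}\le M^{1/10}(M^2K^k)^{1/25}\le M^{1/5}
\]
values of $T_u\bmod m$. Here we used \eqref{sizes}.

\emph{Step 3: collinear triples.} Choose $u,u',u''\in\cU'$ and $m\in\cM$
uniformly and independently. By Step 2 and H\"older's inequality,
\[
\PR\big(T_u\equiv T_{u'}\equiv T_{u''}\bmod m\big)\ge(\delta/16)^3M^{-2/5}.
\]
Since $c_u=X-uT_u$, this event implies that $m$ divides
\[
\det\begin{pmatrix}1&u&c_u\\1&u'&c_{u'}\\1&u''&c_{u''}\end{pmatrix}.
\]
The determinant is $O(y^2)$. So the probability that it is nonzero and
divisible by $m$ is $\ll L/|\cM|=M^{-1+o(1)}$. Also
$\PR(u=u')=1/|\cU'|\le1/M$. Therefore, with probability at least $M^{-1/2}$,
the determinant vanishes and $u\ne u'$. For some fixed $u\ne u'$, the line
through $(u,c_u)$ and $(u',c_{u'})$ then contains at least
$M^{-1/2}|\cU'|\ge|\cU|/Z$ of our points.
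\end{proof}

The numerators that we need form the set
\[
\cX:=\{h(N+y'):1\le h\le H^2,\ y'\in\{0,y\}\}.
\]

\begin{corollary}[A short list of fractions]\label{cor:list}
There is a set $\cL$ of at most $Z^4$ fractions, each of height at most $Z^4$,
with the following property. For every $X\in\cX$ and every frame $\bQ$, all but
at most $U/Z^2$ of the biased integers can be written as
\be\label{factor}
u=u_0n,\qquad u_0\le Z^4,\qquad n\mid bN-a,\qquad a/b\in\cL.
\ee
\end{corollary}

\begin{proof}
Fix $X=h(N+y')$ and $\bQ$. As long as more than $U/Z^2$ biased integers remain,
remove those on a line given by Lemma~\ref{lem:inverse}. This uses at most
$Z^3$ lines.

Each line contains at least $U/Z^3$ lattice points of $[0,U]^2$ with distinct
first coordinates. So its primitive direction $(b_1,c)$ may be taken with
$1\le b_1\le2Z^3$ and $|c|\le2Z^3$. Along the line, $a_1:=b_1c_u-cu$ is
constant, and $|a_1|\le4Z^3y$. Since $c_u\equiv X\pmod u$, the integer $u$
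divides
\[
b_1X-a_1=b_1hN-(a_1-b_1hy').
\]
Let $a/b$ be the reduced form of $(a_1-b_1hy')/(b_1h)$. Its height is at most
$Z^4$, and so is the common factor removed. Thus \eqref{factor} holds with
$n=(u,bN-a)$. Finally, there are at most $2H^2(L/\eta)^{k+1}\le Z$ choices of
$(X,\bQ)$.
\end{proof}

A single fraction of large height can be treated directly.

\begin{lemma}[Fractions of large height]\label{lem:height}
Let $a/b$ have height in $(H^{60},Z^4]$, let $X\in\cX$, and let $f\le Z^5$ be a
positive integer. Let $\cM$ be a cell with largest element $M$, and put
$Y:=Hy/(fM)$. Then
\[
\sum_{\substack{n\le Y,\ (n,f)=1\\n\mid bN-a}}
\Big|\sum_{\substack{m\in\cM\\m\nmid n}}\e\Big(\frac X{fnm}\Big)\Big|
\ll\frac{Y|\cM|}{H^4}.
\]
\end{lemma}

\begin{proof}
Write $X=h(N+y')$, $D:=bN-a$ and $a':=a+by'$. Since $(D,b)=1$, we have
$(n,bfm)=1$ in every term, and
\[
\frac X{fnm}\equiv\frac{hD\bar n}{bfm}+\frac{ha'}{bfnm}\pmod1.
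\]
As $Y\ge y/Z^6$, the terms with $n\le\sqrt y$ are negligible. Apply the
Cauchy--Schwarz inequality, and then relax $n\mid D$ to $(n,b)=1$. It suffices
to show that the mean of $|\Sigma|$ over $m,m'\in\cM$ is $O(YH^{-8})$, where
\begin{gather*}
\Sigma:=\sum_{\substack{\sqrt y<n\le Y\\(n,r)=1}}
\e\Big(\frac{c\bar n}r+\frac\beta n\Big),\\
r:=bfmm',\qquad c:=hD(m'-m),\qquad\beta:=\frac{ha'(m'-m)}r.
\end{gather*}
Comparing the sum over each class modulo $r$ with an integral gives
\[
\Sigma=\frac1r\sum_{\substack{\nu\bmod r\\(\nu,r)=1}}\e\Big(\frac{c\nu}r\Big)
\int_{\sqrt y}^Y\e(\beta/t)\,dt+O\Big(r+\frac{r|\beta|}{\sqrt y}\Big).
\]
The error is $O(Z^5\sqrt y)$, which is negligible. So are the terms with
$m=m'$, since $|\cM|\ge H^8$. We omit them from the sums below.

Suppose that $b>H^{40}$. Put $r':=r/(r,c)$, so that
$r'\ge b/(b,c)\ge b/(h\,(b,m-m'))$. The Ramanujan sum, divided by $r$, has size
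at most
\[
1/\phi(r')\ll H\big((b,m-m')/b\big)^{1/2}.
\]
Moreover,
\[
\frac1{|\cM|^2}\sum_{m\ne m'}\frac{(b,m-m')}b
\le\frac2{b|\cM|}\sum_{j\le\eta M}(b,j)\ll\frac{L\tau(b)}b\ll H^{-19}.
\]
The required bound follows by Cauchy--Schwarz.

If instead $b\le H^{40}$, then $|a'|\ge H^{60}y/2$. By the first derivative
test, the integral is $\ll Y^2/|\beta|\ll YH^{-19}M/|m-m'|$. The mean of this
is $\ll YH^{-19}ML/|\cM|\ll YH^{-14}$.
\end{proof}

\section{The remainder term}\label{sec:rem}

We now prove Proposition~\ref{prop:rem}, with the set $\cL$ of
Corollary~\ref{cor:list}. For a frame $\bQ$ and a positive integer $u$, define
the \emph{box}
\[
\cB(u,\bQ):=\{umq_1\cdots q_k:m\in\cM,\ q_i\in\cQ_i\}.
\]

\begin{lemma}[Decomposition into boxes]\label{lem:boxes}
We have $\cD_\cG\subset[1,Hy]$. Apart from $O(y/H)$ elements, $\cD_\cG$ is a
disjoint union of boxes contained in $\cD_\cG$.
\end{lemma}

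\begin{proof}
Let $d=p_1\cdots p_r\in\cD_\cG$, with decreasing primes, and put
$\lambda_j:=\log(Hy/(p_1\cdots p_j))$. For every $j\le r$ we have
$p_1\cdots p_{j-1}p_j^2<Hy$. This follows from the defining condition at $j$ or
at $j-1$, or from $p_1<\sqrt y$ if $j=1$. Hence $d<Hy$, and
\be\label{halving}
\log p_j<\lambda_{j-1}/2<\lambda_j.
\ee
We set aside the following $d$.
\begin{enumerate}
\item[(a)] Those with $d\le y/H$.
\item[(b)] Those whose prime factors up to $Q_-$ have product at least
$\exp(L^{1/10}/2)$. By Rankin's trick with exponent $1/\log Q_-$, there are at
most $HyL^{O(1)}\exp(-L^{1/20}/2)$ of them.
\item[(c)] Those with two prime factors in one cell. Their number is at most
\[
Hy\sum_{p\le Q_+}\ \sum_{p<p'\le(1+\eta)p}\frac1{pp'}\ll\eta HyL.
\]
\end{enumerate}
All three counts are $O(y/H)$.

For any other $d$ we have $\lambda_r<2\log H\le L^{1/10}/2$. By
\eqref{halving}, at least $\lfloor\log L/(10\log2)\rfloor\ge k+1$ indices $j<r$
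satisfy $L^{1/10}<\lambda_j\le L^{1/5}$. For each of them,
$p_{j+1}\le Q_+^{1/2}$ and
$p_{j+1}\cdots p_r=e^{\lambda_j-\lambda_r}\ge\exp(L^{1/10}/2)$. As $d$ is not
of type (b), $p_{j+1}>Q_-$.

Thus the $k+1$ least prime factors of $d$ above $Q_-$ lie in distinct cells,
and letting them vary in those cells gives a box containing $d$. No other prime
factor of $d$ lies in these cells. So every element of the box is squarefree
and gives the same box by this rule. Hence distinct boxes obtained in this way
are disjoint.

It remains to count the $d$ whose box is not contained in $\cD_\cG$. All
elements of a box have the same $p_1$ and $p_2$. So for some even $j$,
\[
Hy(1+\eta)^{-k-3}\le p_1\cdots p_{j-1}p_j^3<Hy.
\]
Fix $j$ and $d':=d/p_1$. Then $p_1$ lies in an interval of relative length
$O(k\eta)$, and $y^{1/5}\le p_1\le Hy/d'$. This leaves $O(k\eta Hy/d')$
choices. Summing over $j\ll L$ and $d'\le Hy$ gives
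$O(k\eta HyL^2)=O(y/H)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rem}]
We have $|r_d|\le1$, and $\mu$ is constant on each box $\cB$ of
Lemma~\ref{lem:boxes}. The boxes have at most $Hy$ elements in all. By
\eqref{ET} with $J=H^2$, it is enough to show for each $X\in\cX$ that
\be\label{boxsum}
\sum_\cB\Big|\sum_{d\in\cB}\e(X/d)\Big|\ll\frac y{H^2}.
\ee
If $\cB=\cB(u,\bQ)\subset[1,Hy]$, then $u\le U$ and $U|\cB|\le Hy$. The boxes
for which $u$ is not biased contribute at most $\delta Hy=y/H^2$. The
exceptions in Corollary~\ref{cor:list} contribute at most $Hy/Z^2$ for each
frame, and so at most $Hy/Z$ in all.

In each remaining box, $u$ has a factorization \eqref{factor}. The primes
$p_1,p_2$ divide $u$ and exceed $Z^4$, so they divide $n$. Thus the pair
$(p_1,p_2)\in\cG$ is aligned with $a/b$. By hypothesis, $a/b$ is the same for
all of these boxes and has height greater than $H^{60}$.

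Fixing $q_1,\dots,q_k$ splits these boxes into disjoint sets
$\{fnm:m\in\cM\}$, where $f=u_0q_1\cdots q_k\le Z^5$ and $n\le Hy/(fM)$. All the
numbers $fnm$ are squarefree. By Lemma~\ref{lem:height}, the total contribution
is
\[
\ll\frac y{H^3}\sum_{f\le Z^5}\frac1f\sum_\cM\frac{|\cM|}M
\ll\frac{yL^2}{H^3}\le\frac y{H^2}.
\]
This proves \eqref{boxsum}, and completes the proof of
Theorem~\ref{thm:sieve}.
\end{proof}

\section{Random sieving}\label{sec:random}

From now on the classes $a_p$ are random. In this section $x$ is large, $y$ is
an integer with
\be\label{xy}
\log^2x\le y\le\log^2x\,\log_2x,
\ee
and $z$ is either $z(x/2)$ or $z(2x)$. We use the sieving levels
\[
w_0:=\sqrt y/L^2,\qquad w_1:=(y/L)^{1/2},\qquad w_2:=\sqrt y\,L^5,\qquad
w_3:=y^6.
\]
By Mertens' theorem,
\be\label{Theta}
\Theta_{w_2,w_3}\asymp1,\qquad\Theta_{w_2,z}=\frac{L+O(\log L)}{\xi\log x}.
\ee

\begin{lemma}[Sieving for $w_2<p\le w_3$]\label{lem:medium}
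Let $I$ be an interval of length $y$, and put $S_w:=|I\cap\cS_w|$. Conditional
on the classes $a_p$ with $p\le w_2$, we have
\[
\PR\big(|S_{w_3}-\Theta_{w_2,w_3}S_{w_2}|>y/L^2\big)\le x^{-2}.
\]
\end{lemma}

\begin{proof}
Reveal the classes in increasing order of $p$. The number $Y_p:=S_{p-1}-S_p$
lies in $[0,y/p+1]$ and has conditional mean $S_{p-1}/p$. So
$S_w/\Theta_{w_2,w}$ is a martingale for $w_2\le w\le w_3$, with differences
$(S_{p-1}/p-Y_p)/\Theta_{w_2,p}\ll y/w_2$. Their conditional variances have sum
\[
\ll\sum_{w_2<p\le w_3}\frac yp\Big(\frac yp+1\Big)\ll\frac{y^2}{w_2}.
\]
By Lemma~\ref{lem:Fr}, the probability in question is at most
$2\exp(-cw_2/L^4)$ for some $c>0$. Finally, $w_2/L^4\ge L\log x$.
\end{proof}

The next lemma is a variant of \cite[Lemma 6.5]{BFT}, with a different proof.

\begin{lemma}[Sieving for $w_3<p\le z$]\label{lem:large}
Let $\cB$ be a set of $\ell$ integers contained in the union of two intervals
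of length $y$ in $[0,2x]$. The probability that the classes $a_p\bmod p$ with
$w_3<p\le z$ cover $\cB$ is
\[
(1-\Theta_{w_3,z})^\ell\,(1+O(y^{-3})).
\]
\end{lemma}

\begin{proof}
Put $\Theta:=\Theta_{w_3,z}\le1/2$. For $\cT\subset\cB$, let $t_n$ be the
indicator of $n\in\cT$. A class modulo $p>w_3$ contains at most two elements of
$\cB$. By inclusion-exclusion, the probability is
$\sum_\cT(-\Theta)^{|\cT|}\prod_{w_3<p\le z}\psi_p$, where
\[
\psi_p:=\frac{1-|\cT\bmod p|/p}{(1-1/p)^{|\cT|}}
=\Big(1-\frac1p\sum_nt_n+\frac1p\sum_{\substack{n<n'\\p\mid n'-n}}t_nt_{n'}\Big)
\prod_n\Big(1+\frac{t_n}{p-1}\Big).
\]
Every function of $\cT$ is uniquely a multilinear polynomial in the $t_n$. Let
$\|\cdot\|$ be the sum of the absolute values of its coefficients. This norm is
submultiplicative. The linear terms of order $1/p$ in $\psi_p$ cancel, so
\[
\|\psi_p-1\|\ll\frac{\ell^2}{p^2}+\frac1p\,\big|\{n<n':p\mid n'-n\}\big|.
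\]
Each difference $n'-n$ has $O(\log x)$ prime factors. Hence
$\sum_p\|\psi_p-1\|\ll\ell^2(\log x)/w_3\ll y^{-3}$, and therefore
$\|\prod_p\psi_p-1\|\ll y^{-3}$. Finally, a monomial of degree $j$, summed
against $(-\Theta)^{|\cT|}$, gives $(-\Theta)^j(1-\Theta)^{\ell-j}$. This has
size at most $(1-\Theta)^\ell$, and the lemma follows.
\end{proof}

\section{The behavior of the largest gap}\label{sec:gap}

\begin{proposition}[Probabilistic bounds for the gap]\label{prop:gap}
There is an absolute constant $C$ with the following property. Let $x$ be
large, let $y$ be an integer satisfying \eqref{xy}, and put $E:=y(\log L)/L$.
\begin{enumerate}
\item[(i)] If $W_yL\ge\xi\log^2x+CE$, then $\PR(G_\cR(2x)>y+9)\ll y^{-3}$.
\item[(ii)] If $W_yL\le\xi\log^2x-CE$, then $\PR(G_\cR(x)<y)\ll y^{-3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $E/\log x\ge\sqrt{\log x}\ge3L$. Also, \eqref{Theta} and
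$W_y\ll y/L$ give
\be\label{exponent}
\Theta_{w_2,z}\big(W_y+O(E/L)\big)=\frac{W_yL+O(E)}{\xi\log x}.
\ee

(i) Take $z=z(2x)$, so that $\cR\supset\cS_z\cap[8,2x]$. If $G_\cR(2x)>y+9$,
then $\cS_z$ misses some $y+1$ consecutive integers in $[8,2x]$. The law of
$\cS_z$ is translation invariant, so this has probability at most
$2x\,\PR(S_z=0)$, where $S_w:=|[0,y]\cap\cS_w|$.

We always have $S_{w_1}\ge W_y$, and hence $S_{w_2}\ge W_y-O(E/L)$ by
Lemma~\ref{lem:upper}. By Lemma~\ref{lem:medium}, outside an event of
probability at most $x^{-2}$ we have
$S_{w_3}\ge\Theta_{w_2,w_3}(W_y-O(E/L))$. Lemma~\ref{lem:large} and
\eqref{exponent} now give, for $C$ large,
\[
\PR(S_z=0)\ll x^{-2}+\exp\Big(-\frac{W_yL-O(E)}{\xi\log x}\Big)
\le x^{-2}+x^{-1}e^{-E/\log x}\ll x^{-1}y^{-3}.
\]

(ii) Take $z=z(x/2)$, so that $\cR\cap[x/2,x]\subset\cS_z$. Let
$(b_p)_{p\le w_1}$ be classes attaining the minimum $W_y$. Condition on the
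$a_p$ with $p\le w_2$. Let $\cU$ be the set of integers $u$ such that
$[u,u+y]\subset[x/2,x]$ and $u\equiv a_p-b_p\pmod p$ for all $p\le w_0$. We have
\[
y<\prod_{p\le w_0}p\le e^{2w_0}=x^{o(1)},\qquad w_0\le E/\log x.
\]
So the intervals $[u,u+y]$ with $u\in\cU$ are disjoint, and
$|\cU|\gg xe^{-2E/\log x}$.

For $u\in\cU$, the set $[u,u+y]\cap\cS_{w_0}$ is a translate of the part of
$[0,y]$ left by the classes $b_p$ with $p\le w_0$. By Lemma~\ref{lem:upper}, it
has at most $W_y+O(E/L)$ elements. The same then holds with $w_2$ in place of
$w_0$. By Lemma~\ref{lem:medium}, with probability at least $1-1/x$,
\[
\ell_u:=|[u,u+y]\cap\cS_{w_3}|\le\Theta_{w_2,w_3}\big(W_y+O(E/L)\big)
\qquad\text{for all }u\in\cU.
\]
Fix classes $a_p$, $p\le w_3$, for which this holds. Since
$\Theta_{w_3,z}\ll L/\log x$, \eqref{exponent} gives, for $C$ large,
\[
\lambda:=\sum_{u\in\cU}(1-\Theta_{w_3,z})^{\ell_u}
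\ge x\exp\Big(-\frac{W_yL+O(E)}{\xi\log x}\Big)\ge y^3.
\]
Let $F$ count the $u\in\cU$ with $[u,u+y]\cap\cS_z=\varnothing$. Applying
Lemma~\ref{lem:large} to single intervals and to pairs, we obtain
\[
\E F=\lambda(1+O(y^{-3})),\qquad\E F^2\le\E F+\lambda^2(1+O(y^{-3})).
\]
By Chebyshev's inequality, $\PR(F=0)\ll y^{-3}$. If $F>0$, then
$G_\cR(x)\ge y$.
\end{proof}

Changing $y$ by $O(1)$ adds or removes $O(1)$ integers and at most one sieving
prime in the definition of $W_y$. That prime covers $O(\sqrt{yL})$ integers.
Hence
\be\label{cont}
W_{y'}\log y'=W_y\log y+O(y^{2/3})\qquad(|y'-y|\le11).
\ee

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $x_j:=2^j$. The sum of $y^{-3}$ over the range \eqref{xy} for $x_j$ is
$O(j^{-4})$. By the Borel--Cantelli lemma, almost surely the following holds
for all large $j$ and all $y$ in that range: the hypothesis of
Proposition~\ref{prop:gap}(i) at $x_j$ implies $G_\cR(x_{j+1})\le y+9$, and
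that of (ii) implies $G_\cR(x_j)\ge y$.

Let $x_j\le x\le x_{j+1}$ and $G:=G_\cR(x)$. By \eqref{oldrange}, we may assume
that $\lfloor G\rfloor-10$ and $\lfloor G\rfloor+1$ lie in the range for $x_j$.
Since $G_\cR$ is nondecreasing, the hypothesis of (i) fails for the first of
these integers, and the hypothesis of (ii) fails for the second. Now
\eqref{cont} and $\log^2x_j=\log^2x+O(\log x)$ give \eqref{gapeq}.
\end{proof}

\begin{lemma}[Growth of $W_y$]\label{lem:growth}
There is a constant $c>0$ such that, if $y+2y'/L\le y'\le yL$, then
\[
W_{y'}-W_y\ge c\,(y'-y)\frac{(\log L)^2}{L^2}-O\Big(\frac{y\log L}{L^2}\Big).
\]
\end{lemma}

\begin{proof}
Put $w':=(y'/\log y')^{1/2}\le\sqrt y$, and take classes attaining $W_{y'}$. By
Lemma~\ref{lem:upper},
\[
|[0,y]\cap\cS_{w'}|\ge W_y-O(y(\log L)/L^2).
\]
The interval $(y,y']$ contains $\lfloor y'-y\rfloor\ge(w')^2$ consecutive
integers. By Theorem~\ref{thm:sieve}, it contains $\gg(y'-y)(\log L)^2/L^2$
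elements of $\cS_{w'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y\le y'$ be the numbers $G_\cR(x)$ and $g(\xi\log^2x)$, in increasing
order. Almost surely, for large $x$, both lie in the range \eqref{xy}, by
\eqref{Wold} and \eqref{oldrange}. In particular $y'\le yL$. Both also satisfy
\eqref{gapeq}: the gap by Theorem~\ref{thm:eq}, and $g(\xi\log^2x)$ by its
definition and \eqref{cont}. Hence
\[
L(W_{y'}-W_y)\le W_{y'}\log y'-W_y\log y\le O(y'(\log L)/L).
\]
By Lemma~\ref{lem:growth}, either $y'-y<2y'/L$ or
$(y'-y)(\log L)^2\ll y'\log L$. In both cases $y'-y\ll y'/\log L$. Since
$\log L\sim\log_3x$, the theorem follows.
\end{proof}

If we use only Lemma~\ref{lem:BV}(i), then \eqref{goal} gives
Lemma~\ref{lem:growth} with $A\log L$ in place of $(\log L)^2$, for each fixed
$A\ge3$ and all $y$ large in terms of $A$. The constants remain absolute. The
last proof then gives $y'-y\ll y'/A$. Thus the almost sure relation
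$G_\cR(x)\sim g(\xi\log^2x)$ is independent of \cite{O2}.

\end{document}
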